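\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}[conjecture]{Problem}
\newtheorem{claim}{Claim}

\begin{document}

\title[Graphs with no cycle with exactly $k$ chords]{Linear $\chi$-boundedness of graphs with no cycle with exactly $k$ chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each positive integer $k$, we find a constant $c$ such that $\chi(G)\le c\,\omega(G)$ whenever no cycle of $G$ has exactly $k$ chords. This settles, with a linear bound, the conjecture of Aboulker and Bousquet that these graphs form a $\chi$-bounded class.
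\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple throughout. The chromatic number and the clique number of a graph $G$ are denoted by $\chi(G)$ and $\omega(G)$. A class of graphs closed under induced subgraphs is \emph{$\chi$-bounded} if $\chi$ is bounded on it by a function of $\omega$. A \emph{chord} of a path or a cycle $C$ in $G$ is an edge of $G$ that is not in $C$ but has both ends in $C$. In 2015, Aboulker and Bousquet~\cite{AB} made the following conjecture.

\begin{conjecture}[Aboulker and Bousquet~\cite{AB}]\label{con:ab}
For every integer $k\ge1$, the class of graphs with no cycle with exactly $k$ chords is $\chi$-bounded.
\end{conjecture}

We refer to~\cite{survey} for background on $\chi$-boundedness. For $k=1$, Trotignon and Vu\v{s}kovi\'c~\cite{TV} described the structure of these graphs and deduced that $\chi\le\max(3,\omega)$. Aboulker and Bousquet~\cite{AB} proved that $\chi\le 6$ for $k=2$ and that $\chi\le\max(96,\omega+1)$ for $k=3$. The closest earlier result is the following theorem.

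\begin{theorem}[Lee, Letzter, and Pokrovskiy~\cite{LLP}]\label{thm:llp}
Conjecture~\ref{con:ab} holds if $k$ is sufficiently large, and also if $k=\ell(\ell-2)$ for an integer $\ell\ge3$.
\end{theorem}

To our knowledge, the remaining cases, beginning with $k=4$, have stayed open, and no linear bound has been known for general large $k$. We prove the conjecture for every $k$, with a linear bound.

\begin{theorem}\label{thm:linear}
For every integer $k\ge1$, there is a constant $c_k=8^{k+o(k)}$ such that every graph $G$ with no cycle with exactly $k$ chords satisfies
\[
\chi(G)\le c_k\,\omega(G).
\]
\end{theorem}

The proof also shows that far fewer cycles need to be excluded to obtain $\chi$-boundedness. Two chords $xy$ and $x'y'$ of a cycle \emph{cross} if $x,x',y,y'$ are distinct and occur in this order around the cycle. A cycle is \emph{non-crossing} if no two of its chords cross. The vertex set of such a cycle induces an outerplanar graph.

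\begin{theorem}\label{thm:noncrossing}
Let $k\ge 1$ be an integer. Every graph $G$ with no non-crossing cycle with exactly $k$ chords satisfies
\[
\chi(G)\le 10\cdot 8^{k+1}(k+1)^{\omega(G)-1}.
\]
\end{theorem}

Our proof uses generalized fans, as does the proof by Kim and Oum~\cite{KO} of the Erd\H{o}s--Hajnal property for graphs excluding a cycle as a pivot-minor. They study how vertices attach to an induced path. Either some vertex forms with the path a \emph{generalized fan} that allows the parity of a cycle to be corrected, or the attachments are rigid enough for cycles of a known parity to be assembled from them. A similar alternative holds for the number of chords. A vertex with two neighbors on an induced path creates exactly one chord if we enter the path from it at the right place. If instead five suitably chosen vertices have just one neighbor each on the path, then they give a detour creating exactly one chord. We place $k+1$ such gadgets in series and close them up with one more fan.

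Section~\ref{sec:prelim} contains notation and three standard lemmas. In Section~\ref{sec:link}, we construct the gadget with one chord. Theorems~\ref{thm:linear} and~\ref{thm:noncrossing} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:discussion} gives a consequence and two open problems. Every result that we use is proved here.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a graph. We write $N(v)$ for the set of neighbors of a vertex $v$. For $X\subseteq V(G)$, we write $\chi(X)$ for $\chi(G[X])$, and we call $X$ \emph{connected} if it is non-empty and $G[X]$ is connected. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. A path may consist of a single vertex, and it is \emph{induced} if it has no chords. We say that $G$ is \emph{locally $\tau$-colorable} if $\chi(N(v))\le\tau$ for every vertex $v$.

A \emph{rooted set} is a pair $(v,X)$ in which $X$ is connected and $v$ is a vertex outside $X$ with a neighbor in $X$. If $\chi(G)\ge2$, then there is a rooted set $(v,X)$ with $\chi(X)\ge\chi(G)-1$. Indeed, we may delete any vertex $v$ from a component of largest chromatic number and let $X$ be a component of the remainder with largest chromatic number.

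Let $(v,X)$ and $(v',X')$ be rooted sets with $X'\subseteq X$. A set $L\subseteq V(G)$ \emph{leads} from $(v,X)$ to $(v',X')$ if
\[
v,v'\in L,\qquad L-\{v\}\subseteq X-X',\qquad\text{and}\qquad L-\{v'\}\text{ is anticomplete to }X'.
\]
In particular, $L$ is disjoint from $X'$. A path \emph{leads} from $(v,X)$ to $(v',X')$ if its ends are $v$ and $v'$ and its vertex set does so. This is a variant of the lollipops used in~\cite{CSSS}.

If $L$ leads from $(v,X)$ to $(v',X')$ and $L'$ leads from $(v',X')$ to $(v'',X'')$, then $L\cup L'$ leads from $(v,X)$ to $(v'',X'')$. Since $L'-\{v'\}\subseteq X'$, we also know that
\begin{equation}\label{eq:concat}
L-\{v'\}\text{ is anticomplete to }L'-\{v'\}.
\end{equation}
Thus concatenating paths that lead through a sequence of rooted sets gives a path, and creates no new chords.

The first lemma is one step of the path argument of Gy\'arf\'as.

\begin{lemma}[Gy\'arf\'as~\cite{Gyarfas}]\label{lem:step}
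Let $(v,X)$ be a rooted set in a locally $\tau$-colorable graph, with $\chi(X)>\tau$. Then a path with one edge leads from $(v,X)$ to a rooted set $(v',X')$ with $\chi(X')\ge\chi(X)-\tau$.
\end{lemma}
\begin{proof}
Let $X'$ be the vertex set of a component of $G[X-N(v)]$ with largest chromatic number. As $X$ is connected and $X'\ne X$, some $v'\in X-X'$ has a neighbor in $X'$. By the choice of $X'$, the vertex $v'$ is adjacent to $v$.
\end{proof}

The second lemma is the usual argument with distance levels; see~\cite{survey}.

\begin{lemma}\label{lem:level}
Let $(v,X)$ be a rooted set and let $Z\subseteq X$ be non-empty. Then there is a connected set $Y\subseteq Z$ with $\chi(Y)\ge\chi(Z)/2$ such that every $y\in Y$ has a neighbor $w$ for which an induced path leads from $(v,X)$ to $(w,Y)$.
\end{lemma}
\begin{proof}
Let $D_i$ be the set of vertices at distance $i$ from $v$ in $G[X\cup\{v\}]$. Since $D_i$ is anticomplete to $D_j$ when $|i-j|\ge2$, there is $i\ge1$ with $\chi(Z\cap D_i)\ge\chi(Z)/2$. Let $Y$ be the vertex set of a component of $G[Z\cap D_i]$ with largest chromatic number. For $y\in Y$, take a shortest path from $v$ to $y$ in $G[X\cup\{v\}]$ and delete $y$. The resulting path has the required properties.
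\end{proof}

We also need the following form of the bound of Gy\'arf\'as~\cite{Gyarfas} for graphs with no long induced path.

\begin{lemma}\label{lem:pathfree}
Let $k\ge1$ and $s,\sigma\ge0$ be integers, and let $H$ be a graph with no induced path on $k+2$ vertices. Suppose that for each clique $K$ of size $s$ in $H$, the set of common neighbors of $K$ has chromatic number at most $\sigma$. Then $\chi(H)<(k+1)^s(\sigma+1)$.
\end{lemma}
\begin{proof}
We use induction on $s$. If $s=0$, then the hypothesis says that $\chi(H)\le\sigma$. If $s>0$, then the neighborhood of each vertex satisfies the hypothesis for $s-1$, so $H$ is locally $\tau$-colorable for $\tau:=(k+1)^{s-1}(\sigma+1)-1$. Suppose that $\chi(H)\ge(k+1)(\tau+1)$. Then $H$ has a rooted set $(v,X)$ with $\chi(X)>(k+1)\tau$. Applying Lemma~\ref{lem:step} $k+1$ times gives an induced path on $k+2$ vertices, a contradiction.
\end{proof}

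\section{Finding a path with exactly one chord}\label{sec:link}

We begin with two ways to use a generalized fan, that is, an induced path together with a vertex adjacent to its ends and possibly to some of its other vertices. The first is a well-known observation.

\begin{lemma}\label{lem:fan}
Let $k\ge1$. If a vertex $u$ outside an induced path $P$ has at least $k+2$ neighbors on $P$, then there is a non-crossing cycle with exactly $k$ chords.
\end{lemma}
\begin{proof}
Take a minimal subpath of $P$ containing $k+2$ neighbors of $u$, and join $u$ to its ends. The resulting cycle has exactly $k$ chords, all incident with $u$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $P$ be an induced path from $v$ to $w$, and let $T$ be an induced path with an end $v'$. Suppose that $P$ and $T$ are disjoint and that $V(P)-\{w\}$ is anticomplete to $V(T)$. If $w$ has at least two neighbors on $T$, then $G[V(P)\cup V(T)]$ has a path from $v$ to $v'$ with exactly one chord.
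\end{lemma}
\begin{proof}
Traverse $T$ starting at $v'$, and let $y$ and $x$ be the first and second neighbors of $w$ encountered. Follow $P$, then the edge $wx$, and then $T$ from $x$ to $v'$. The only chord of this path is $wy$.
\end{proof}

A \emph{link} from $(v,X)$ to $(v',X')$, where $v\neq v'$, is a set $L$ that leads from $(v,X)$ to $(v',X')$ and satisfies the following.
\begin{enumerate}[(L1)]
\item Every vertex of $L$ lies on an induced path of $G[L]$ from $v$ to $v'$.
\item $G[L]$ has a path from $v$ to $v'$ with exactly one chord.
\end{enumerate}
Condition (L2) supplies a chord. Condition (L1) will ensure that a vertex with neighbors in many links is the center of a large fan.

\begin{proposition}\label{prop:link}
Let $(v,X)$ be a rooted set in a locally $\tau$-colorable graph $G$, with $\chi(X)>34\tau$. Then there is a link from $(v,X)$ to a rooted set $(v',X')$ with
\[
\chi(X')\ge\frac{\chi(X)-34\tau}{8}.
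\]
\end{proposition}
\begin{proof}
Let $c:=\chi(X)$. We first choose connected sets $X\supseteq X_1\supseteq X_2\supseteq X_3\supseteq X_4$.
\begin{enumerate}[(i)]
\item Let $X_1$ be given by Lemma~\ref{lem:level} for $(v,X)$ and $Z=X$, so that $\chi(X_1)\ge c/2$. Fix an induced path $R$ leading from $(v,X)$ to a rooted set $(v_1,X_1)$.
\item By Lemma~\ref{lem:step}, an edge $v_1r$ leads from $(v_1,X_1)$ to a rooted set $(r,X_2)$ with $\chi(X_2)\ge c/2-\tau$. Note that $r\in X_1$.
\item Let $X_3$ be given by Lemma~\ref{lem:level} for $(r,X_2)$ and $Z=X_2$, so that $\chi(X_3)\ge(c-2\tau)/4$. Fix an induced path $R_1$ leading from $(r,X_2)$ to a rooted set $(w_1,X_3)$.
\item By four applications of Lemma~\ref{lem:step}, an induced path $w_1z_1z_2z_3z_4$ leads from $(w_1,X_3)$ to a rooted set $(z_4,X_4)$ with $\chi(X_4)\ge(c-18\tau)/4$.
\end{enumerate}
The vertices $z_1,\dots,z_4$ belong to $X_3$. By the choice of $X_3$, for each $i\in\{2,3,4\}$ there are a neighbor $w_i$ of $z_i$ and an induced path $R_i$ leading from $(r,X_2)$ to $(w_i,X_3)$. By the choice of $X_1$, there are a neighbor $w_0$ of $z_1$ and an induced path $P_0$ leading from $(v,X)$ to $(w_0,X_1)$.

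Let
\[
Z:=X_4-\bigl(N(w_0)\cup N(w_2)\cup N(w_3)\cup N(w_4)\bigr).
\]
Then $\chi(Z)\ge(c-34\tau)/4>0$. By Lemma~\ref{lem:level}, an induced path leads from $(z_4,X_4)$ to a rooted set $(v',X')$ with $X'\subseteq Z$ and $\chi(X')\ge(c-34\tau)/8$. Let $Q$ be the concatenation of $z_1z_2z_3z_4$ with this path. Then $Q$ is an induced path of $G[X_3]$ from $z_1$ to $v'$, and $z_1$ is the only neighbor of $w_1$ on $Q$.

For $1\le i\le4$, let $P_i$ be the concatenation of $R$, the edge $v_1r$, and $R_i$. Now for every $i\in\{0,\dots,4\}$, the path $P_i$ is induced and leads from $(v,X)$ to $(w_i,X_3)$. Moreover, none of $w_0,\dots,w_4$ has a neighbor in $X'$. Therefore the set
\[
L:=V(Q)\cup V(P_0)\cup V(P_1)\cup\dots\cup V(P_4)
\]
leads from $(v,X)$ to $(v',X')$. Also $v\ne v'$, because $v'\in X$.

For each $i$, we obtain an induced path from $v$ to $v'$ by following $P_i$, passing to the last neighbor of $w_i$ on $Q$, and continuing along $Q$. For $i=1$, this path contains all of $Q$. Hence (L1) holds. Suppose for a contradiction that (L2) fails.

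\begin{claim}\label{cl:unique}
For $1\le i\le4$, the only neighbor of $w_i$ on $Q$ is $z_i$. Furthermore, $w_0$ has at most one neighbor on each induced path of $G[L\cap X_1]$ having $v'$ as an end.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:unique}]
The first assertion follows from Lemma~\ref{lem:two} applied to $P_i$ and $Q$. The second follows from Lemma~\ref{lem:two} applied to $P_0$ and the given path, because $P_0$ leads to $(w_0,X_1)$.
\end{proof}

In particular, $w_1,\dots,w_4$ are distinct, and $z_1$ is the only neighbor of $w_0$ on $Q$. The vertex $r$ has no neighbor in $X_3$, since otherwise we would have $w_1=\dots=w_4=r$. So each $R_i$ has at least one edge. Let
\[
A:=\bigcup_{i=1}^4\bigl(V(R_i)-\{w_i\}\bigr).
\]
Each set in this union is connected and contains $r$. Thus $A$ is connected, $A$ is anticomplete to $X_3$, and each of $w_1,\dots,w_4$ lies outside $A$ and has a neighbor in $A$. Note that $A\cup\{w_1,\dots,w_4\}\subseteq L\cap X_1$. For $1\le i<j\le4$, let $S_{ij}$ be a shortest path from $w_i$ to $w_j$ in $G[A\cup\{w_i,w_j\}]$.

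\begin{claim}\label{cl:free}
There is $i\in\{1,3\}$ such that $w_0$ has no neighbor on $S_{i,i+1}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:free}]
Let $x\in A\cup\{w_1\}$. A shortest path from $x$ to $w_1$ in $G[A\cup\{w_1\}]$, followed by $Q$, is an induced path of $G[L\cap X_1]$ ending at $v'$. It contains the neighbor $z_1$ of $w_0$, so Claim~\ref{cl:unique} shows that $w_0$ is not adjacent to $x$. Hence $w_0$ has no neighbor in $A\cup\{w_1\}$.

If $w_0$ is not adjacent to $w_2$, then we take $i=1$. Assume that $w_0$ is adjacent to $w_2$, and let $j\in\{3,4\}$. The path $S_{2j}$, followed by the subpath of $Q$ from $z_j$ to $v'$, is induced because $w_2$ has no neighbor on this subpath and $w_j$ has only $z_j$. By Claim~\ref{cl:unique}, $w_0$ is not adjacent to $w_j$. Thus we can take $i=3$.
\end{proof}

Let $i$ be as in Claim~\ref{cl:free}. Follow $P_0$ from $v$ to $w_0$, then $Q$ from $z_1$ to $z_i$, then $S_{i,i+1}$ from $w_i$ to $w_{i+1}$, and finally $Q$ from $z_{i+1}$ to $v'$. This is a path of $G[L]$. The only edge between $P_0$ and the rest of the path is $w_0z_1$, and the only edges between $S_{i,i+1}$ and $Q$ are $w_iz_i$ and $w_{i+1}z_{i+1}$. As $P_0$, $S_{i,i+1}$, and $Q$ are induced, the path has exactly one chord, namely $z_iz_{i+1}$. This contradicts the assumption that (L2) fails.
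\end{proof}

\section{Proofs of Theorems~\ref{thm:linear} and~\ref{thm:noncrossing}}\label{sec:proof}

We first bound the chromatic numbers of neighborhoods. Let $G$ be a non-empty graph with no non-crossing cycle with exactly $k$ chords, and let $\omega:=\omega(G)$. By Lemma~\ref{lem:fan},
\begin{equation}\label{eq:nopath}
\text{for every vertex $v$, the graph $G[N(v)]$ has no induced path on $k+2$ vertices.}
\end{equation}
Applying Lemma~\ref{lem:pathfree} to $G[N(v)]$ with $s=\omega-1$ and $\sigma=0$, we find that
\begin{equation}\label{eq:exp}
\chi(N(v))<(k+1)^{\omega-1}.
\end{equation}

To improve on \eqref{eq:exp}, suppose in addition that no cycle of $G$ has exactly $k$ chords. Let $a\ge4$ be the least integer with $a(a-3)/2\ge k$. Then $(a-1)(a-4)/2<k$, and so $a<\sqrt{2k}+4$. We claim that
\begin{equation}\label{eq:mixed}
\text{no vertex $w$ outside a clique has both $a$ neighbors and $a$ non-neighbors in it.}
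\end{equation}
Indeed, let $j:=k+a-\binom{a-1}{2}$. By the choice of $a$, we have $2\le j\le a-1$. If \eqref{eq:mixed} fails, take $w$ together with $j$ of its neighbors and $a-1-j$ of its non-neighbors in the clique. These $a$ vertices induce a graph with $\binom{a-1}{2}+j=k+a$ edges. It has a Hamiltonian cycle because $j\ge2$, and this cycle has exactly $k$ chords. This proves~\eqref{eq:mixed}.

Let $K$ be a clique of size $a$, and let $D$ be its set of common neighbors. For $w\in D$, the set $D-N(w)$ contains no clique $K'$ of size $a$, since otherwise $w\notin K'$ and the clique $K\cup K'$ contradicts~\eqref{eq:mixed}. By \eqref{eq:nopath} and Lemma~\ref{lem:pathfree} with $s=a-1$ and $\sigma=0$, it follows that $\chi(D-N(w))<(k+1)^{a-1}$. As $w$ ranges over a maximal clique of $G[D]$, the sets $D-N(w)$ cover $D$. Hence
\[
\chi(D)\le(k+1)^{a-1}\omega-1.
\]
This holds for every clique $K$ of size $a$. So we may apply Lemma~\ref{lem:pathfree} to $G[N(v)]$ with $s=a-1$ and $\sigma=(k+1)^{a-1}\omega-1$, and obtain
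\begin{equation}\label{eq:lin}
\chi(N(v))<(k+1)^{2a-2}\,\omega.
\end{equation}

The next lemma completes both proofs. With \eqref{eq:exp} it gives Theorem~\ref{thm:noncrossing}, and with \eqref{eq:lin} it gives Theorem~\ref{thm:linear} for
\[
c_k:=10\cdot8^{k+1}(k+1)^{2a-2}=8^{k+o(k)}.
\]

\begin{lemma}\label{lem:main}
Let $k,\tau\ge1$ be integers. Every locally $\tau$-colorable graph $G$ with $\chi(G)>10\cdot8^{k+1}\tau$ has a non-crossing cycle with exactly $k$ chords.
\end{lemma}
\begin{proof}
Take a rooted set $(v,X)$ with $\chi(X)\ge80\cdot8^k\tau$. Let $X_0$ be given by Lemma~\ref{lem:level} for $(v,X)$ and $Z=X$, so that $\chi(X_0)\ge40\cdot8^k\tau$. Fix an induced path $R$ leading from $(v,X)$ to a rooted set $(v_0,X_0)$.

For $i=1,\dots,k+1$ in turn, we use Proposition~\ref{prop:link} to choose a link $L_i$ from $(v_{i-1},X_{i-1})$ to a rooted set $(v_i,X_i)$. This is possible because the bound in that proposition gives, by induction,
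\[
\chi(X_i)\ge(40\cdot8^{k-i}-5)\tau>34\tau\qquad\text{for }0\le i\le k.
\]
The sets $L_i-\{v_{i-1}\}$ are pairwise disjoint subsets of $X_0$.

By the choice of $X_0$, there are a neighbor $u$ of $v_{k+1}$ and an induced path $R'$ leading from $(v,X)$ to $(u,X_0)$. We have $u\ne v_0$, because $v_{k+1}\in X_k\subseteq X_1$ and $v_0$ has no neighbor in $X_1$. The set $V(R)\cup V(R')$ is connected and disjoint from $X_0$, and its only vertices with neighbors in $X_0$ are $u$ and $v_0$. Let $S$ be a shortest path from $u$ to $v_0$ in the subgraph induced by this set.

Call an index $i\in\{1,\dots,k+1\}$ \emph{touched} if $u$ has a neighbor in $L_i-\{v_{i-1}\}$. By (L1), for each $i$ we can choose an induced path $P_i$ of $G[L_i]$ from $v_{i-1}$ to $v_i$ that contains such a neighbor whenever $i$ is touched. Let $P$ be the concatenation of
\[
S-u,\ P_1,\ P_2,\ \dots,\ P_{k+1}.
\]
By \eqref{eq:concat} and the choice of $S$, the path $P$ is induced. It does not contain $u$, and its two ends are distinct neighbors of $u$.

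Let $d\ge2$ be the number of neighbors of $u$ on $P$. By Lemma~\ref{lem:fan}, we may assume that $d\le k+1$. Joining $u$ to the ends of $P$ gives a cycle $C$ with exactly $d-2$ chords, all incident with $u$. One neighbor of $u$ on $P$ lies in $S-u$, and each touched index accounts for another. So at most $d-1$ indices are touched, and there is a set $I$ of exactly $k+2-d$ indices that are not touched.

For each $i\in I$, use (L2) to choose a path $P_i'$ of $G[L_i]$ from $v_{i-1}$ to $v_i$ with exactly one chord. Let $C'$ be the cycle obtained from $C$ by replacing $P_i$ with $P_i'$ for all $i\in I$. By \eqref{eq:concat}, the choice of $S$, and the choice of $I$, no internal vertex of $P_i$ or $P_i'$ has a neighbor on $C$ or $C'$ outside $L_i$. Thus the chords of $C'$ are the $d-2$ chords of $C$ and one chord of $P_i'$ for each $i\in I$. Their number is
\[
(d-2)+(k+2-d)=k.
\]
The chords of $C$ share the vertex $u$, so no two of them cross. The chord of $P_i'$ crosses no other chord, because no other chord has an end in the interior of $P_i'$. Hence $C'$ is non-crossing.
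\end{proof}

\section{Discussions}\label{sec:discussion}

A cycle of length $a$ in a complete graph has $a(a-3)/2$ chords. If $k$ is not of this form, then complete graphs have no cycle with exactly $k$ chords, so the dependence on $\omega$ in Theorem~\ref{thm:linear} is optimal up to the constant factor. If $k$ is of this form, then the clique number is bounded, and Theorem~\ref{thm:linear} bounds the chromatic number by a constant.

Write $\alpha(G)$ for the independence number of $G$. Since $|V(G)|\le\alpha(G)\chi(G)$, we obtain the Erd\H{o}s--Hajnal property with an exponent independent of $k$.

\begin{corollary}
Let $k\ge1$. Every $n$-vertex graph $G$ with no cycle with exactly $k$ chords satisfies $\max(\alpha(G),\omega(G))\ge\sqrt{n/c_k}$.
\end{corollary}

Disjoint unions of cliques show that the exponent $1/2$ is best possible when $k$ is not of the form $a(a-3)/2$.

We have not tried to optimize $c_k$. For $k\le3$, the results of~\cite{TV,AB} bound $\chi-\omega$ by a constant, which suggests the following question.

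\begin{problem}
For each fixed $k\ge4$, is $\chi(G)-\omega(G)$ bounded over all graphs $G$ with no cycle with exactly $k$ chords?
\end{problem}

The cycle found in Lemma~\ref{lem:main} has some chords incident with a common vertex $u$, and its other chords lie in distinct links. One may ask whether all chords can be made incident with $u$; compare~\cite{Davies,LLP}.

\begin{problem}\label{prob:fan}
For each fixed $t$, is the class of graphs in which every vertex has fewer than $t$ neighbors on every induced path $\chi$-bounded?
\end{problem}

By Lemma~\ref{lem:fan}, a positive answer would imply Theorem~\ref{thm:noncrossing}, apart from the explicit bound. Our proof does not answer Problem~\ref{prob:fan}, because it gives no way to force $u$ to have neighbors in many links. The corresponding statement for induced cycles is false: Davies~\cite{Davies} and, independently, Pournajafi and Trotignon~\cite{PT} found triangle-free graphs of arbitrarily large chromatic number in which no vertex has three neighbors on an induced cycle.

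\end{document}
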